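\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Pancakes need be neither flat nor parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how Szekeres-II regions can be embedded in a Robertson--Walker background. The known ``pancake'' models are stacks of parallel slabs in a spatially flat background, with boundary conditions on the free functions. We show that, for any source, slabs can be inserted along any locally finite family of disjoint planes in a flat, closed or open background, with no boundary conditions. For dust we prove the converse: no other hypersurface (timelike, spacelike or null) and no other background admits a matching, and the inhomogeneous regions of a spatially complete universe are always complete slabs. An open background accommodates any number of non-parallel pancakes, even with a $C^\infty$ metric. Without decaying modes, none of these dust universes develops a shell crossing during the expansion, and overdensities occur only on open backgrounds, where they obey a sharp bound. Finally, we classify the spatially closed dust pancake universes. They consist of a single pancake in $S^3$ or $\mathbb{R}P^3$, of flat stacks with no growing mode, or of slabs inserted along the embedded totally geodesic surfaces of a closed hyperbolic manifold.
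\end{abstract}
\maketitle

\section{Introduction}

The Szekeres solutions \cite{Szekeres} are the best known exact cosmologies without symmetries. They come in two classes, and in each of them the 2--surfaces that foliate space can have positive, zero or negative curvature \cite{PK}. Class I extends the Lema\^\i tre--Tolman--Bondi (LTB) models and supplies holes for Swiss cheese universes. Class II (Szekeres-II) extends the Kantowski--Sachs models and their flat and hyperbolic counterparts. Goode and Wainwright \cite{GW} wrote the dust solutions in terms of the growing and decaying modes of a Friedmann--Lema\^\i tre--Robertson--Walker (FLRW) model. Meures and Bruni \cite{MB} did the same for class II on a flat $\Lambda$CDM background and studied its shell crossings.

Several matchings of class II regions are known. Matravers and Humphreys \cite{MH} joined the spherically symmetric subcase to LTB models across a sphere of stationary area, and noted that the class II side is not constrained. Hellaby \cite{Hellaby} assembled arrays of flat homogeneous blocks, and Clifton and Sussman \cite{CS} alternated layers of dust and vacuum. Without symmetry, Delgado Gaspar and Buchert \cite{DB} built a lattice of quasi--flat dust cells. N\'ajera and Sussman \cite{NS1,NS2} introduced the ``pancake'' models, in which quasi--flat regions with a general source alternate with a Robertson--Walker background. They prescribed the free metric function and its derivatives at the interfaces, and concluded that the matching requires zero spatial curvature. In these models every FLRW region has at most two walls. It has remained open which interfaces, arrangements and topologies are actually possible.

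In this article we show that the curvature and the free function are both unrestricted, so that the only requirement on the walls is that they do not meet. This leaves room for one wall in a closed background and for parallel walls in a flat one, but for arbitrarily many differently oriented walls in an open one. For dust we prove that there are no other possibilities, obtain sharp bounds on the density, and classify the spatially closed models.

Inserting a product region along a totally geodesic surface is known in geometry as grafting. It appears in the theory of conformally flat manifolds \cite{KP} and in the work of Mess \cite{Mess} and Bonsante \cite{Bonsante} on flat spacetimes, from which we borrow the idea. Our results show that grafting survives in the presence of dust and a cosmological constant, and that on closed hyperbolic manifolds it is the only way to obtain pancakes.

The paper is organized as follows. Section \ref{sec:models} collects the field equations and the known dust solutions. In section \ref{sec:junc} we find all the matching hypersurfaces, and in section \ref{sec:global} all the global arrangements. Section \ref{sec:examples} contains examples. In section \ref{sec:pert} we treat the pancakes as exact perturbations and bound their density. Spatially closed models are classified in section \ref{sec:closed}, and section \ref{sec:disc} discusses the results and their limits.

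\section{Szekeres-II models of arbitrary curvature}\label{sec:models}

\subsection{General source}

We consider the metric
\begin{equation}\label{metric}
\fl ds^2=-dt^2+S^2(t)\left[X^2dw^2+\gamma\right],\qquad \gamma=\frac{dx^2+dy^2}{f^2},\qquad f=1+\frac k4(x^2+y^2),
\end{equation}
where $k=0,\pm1$ and $X(t,w,x,y)>0$ is smooth. Let $\mathbb{M}^n_k$ be the simply connected $n$--dimensional space of constant curvature $k$, so that $\gamma$ is the metric of $\mathbb{M}^2_k$. A \emph{plane} in $\mathbb{M}^3_k$ is a complete totally geodesic surface (a great sphere if $k=1$), and is isometric to $\mathbb{M}^2_k$. The surfaces of constant $t$ and $w$ will be called \emph{leaves}.

We write $u=\partial_t$, $\nu=(SX)^{-1}\partial_w$ and $H=\dot S/S$. Indices $i,j$ refer to $x,y$, while $\hat\nabla$ and $\Delta$ are the connection and Laplacian of $\gamma$. With the abbreviation $\alpha[X]=\frac12\Delta X+kX$, the Einstein tensor is given by $G(u,\nu)=G(\partial_i,\nu)=0$ and (see the appendix)
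\begin{eqnarray}
\fl G(\nu,\nu)=-\frac{2\ddot S}{S}-H^2-\frac{k}{S^2},\label{Gnn}\\
\fl G_{tt}=3H^2+\frac{3k}{S^2}+\frac2X\left(H\dot X-\frac{\alpha[X]}{S^2}\right),\label{Gtt}\\
\fl G_{ti}=-\frac{\dot X_{,i}}{X},\label{Gti}\\
\fl G_{ij}-G(\nu,\nu)g_{ij}=-\frac{g_{ij}}{X}\left(\ddot X+3H\dot X-\frac{\alpha[X]}{S^2}\right)-\frac1X\left(\hat\nabla_i\hat\nabla_jX-\frac{\Delta X}{2}\gamma_{ij}\right).\label{Gij}
\end{eqnarray}
For general $X$ the source has energy flux and anisotropic pressure. The curvature operator of the spatial metric $\hat h_t=X^2dw^2+\gamma$ is diagonal. Its sectional curvature is $k$ on the leaves and $-\hat\nabla_e\hat\nabla_eX/X$ on the 2--plane spanned by $\nu$ and a $\gamma$--unit vector $e$.

\subsection{Dust}

The dust solutions are known \cite{Szekeres,GW,MB}, and we rederive them in a form valid for every $k$. For $G_{ab}+\Lambda g_{ab}=\kappa\rho\,u_au_b$, equation (\ref{Gnn}) integrates to
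\begin{equation}\label{Fried}
\dot S^2=\frac{2\mu}{S}-k+\frac\Lambda3S^2,\qquad \dot H=\frac{k}{S^2}-\frac{3\mu}{S^3},\qquad \kappa\rho_b\equiv\frac{6\mu}{S^3}.
\end{equation}
This defines an FLRW \emph{background} of density $\rho_b$. We assume $\mu>0$, $\Lambda\ge0$ and $S(0)=0$, and work in the expanding epoch $I=(0,t_*)$ where $\dot S>0$. For $k\le0$ we have $t_*=\infty$.

The trace--free part of (\ref{Gij}) gives
\begin{equation}\label{Hess}
\hat\nabla_i\hat\nabla_jX=(\alpha[X]-kX)\,\gamma_{ij}.
\end{equation}
The divergence of (\ref{Hess}) and the Ricci identity show that $\alpha[X]$ is constant on each leaf, and by (\ref{Gti}) so is $\dot X$. Mass conservation makes $A\equiv\rho X/\rho_b$ independent of $t$, and (\ref{Gtt}) then shows that $F\equiv X-A$ depends only on $t$ and $w$. Hence $A$ also obeys (\ref{Hess}). A solution of that equation is fixed by its value, gradient and Laplacian at one point, so
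\begin{equation}\label{Aform}
A=a_0+\frac{a_1x+a_2y+a_3(x^2+y^2)}{f},\qquad \alpha\equiv\alpha[A]=2a_3+ka_0,
\end{equation}
where $a_0,\dots,a_3$ are functions of $w$. Since $\alpha[X]=\alpha+kF$, equation (\ref{Gtt}) becomes $H\dot F-\dot HF=\alpha/S^2$. Therefore
\begin{equation}\label{dust}
\fl X=A+F,\qquad F=\alpha(w)D(t)+\beta(w)H(t),\qquad D=H\int_0^t\frac{dt'}{\dot S^2},\qquad \rho=\rho_b\,\frac AX .
\end{equation}
Differentiating the equation for $F$ gives
\begin{equation}\label{Feq}
\ddot F+3H\dot F=\frac{\alpha+kF}{S^2},\qquad \ddot F+2H\dot F=\frac{3\mu}{S^3}F .
\end{equation}
The first of these is the remaining trace part of (\ref{Gij}). The second identifies $D$ and $H$ as the growing and decaying modes. Their Wronskian is $H\dot D-\dot HD=S^{-2}$, so $F=\dot F=0$ at one instant implies $\alpha=\beta=0$. On an interval of $w$ where $\alpha=\beta=0$, the metric $\hat h_t$ is static with constant curvature $k$, and the solution is the background.

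As $t\to0$ we have $D\approx S/(5\mu)$ and $S^2\dot D\to0$. Since $\partial_t(S^2\dot D)=3\mu D/S$, both $D$ and $\dot D$ are positive on $I$. Integrating $\partial_t(1/H)=(3\mu/S-k)/\dot S^2$ gives
\begin{equation}\label{Udef}
U\equiv1+kD=3\mu H\int_0^t\frac{dt'}{S\dot S^2}>0 .
\end{equation}
In particular, $0<D<1$ when $k=-1$.

Finally, $R(u,e,e',e'')=0$ for all $e,e',e''$ orthogonal to $u$, so the magnetic Weyl tensor vanishes. The electric Weyl tensor is
\begin{equation}\label{Weyl}
E_{ab}=\frac\kappa6(\rho-\rho_b)\,(3\nu_a\nu_b-g_{ab}-u_au_b).
\end{equation}

\section{Matching hypersurfaces between Szekeres-II and FLRW regions}\label{sec:junc}

\subsection{Matching with an arbitrary source}

The Darmois conditions require the induced metric and the second fundamental form to be continuous \cite{Israel,MS}. The metric induced by (\ref{metric}) on $w=w_0$ is $q=-dt^2+S^2\gamma$. It does not depend on $w_0$, so
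\begin{equation}
K_{ab}=\frac{1}{2SX}\,\partial_wq_{ab}=0 .
\end{equation}
Now take the Robertson--Walker spacetime with scale factor $S$ and curvature $k$, and a plane $\Pi\subset\mathbb{M}_k^3$. The comoving hypersurface over $\Pi$ also has induced metric $q$. It is the fixed set of a reflection, so its second fundamental form vanishes as well. We conclude:

\begin{theorem}\label{th:match}
For every $k$, $S$ and $X>0$, the metric (\ref{metric}) matches across $w=w_0$ to the Robertson--Walker metric with the same $S$ and $k$, along any comoving plane. It also matches there to any other metric (\ref{metric}) with the same $S$ and $k$.
\end{theorem}

The conditions $k=0$, $X=1$ and $\dot X=\ddot X=X_{,i}=0$ imposed at the interface in \cite{NS1} are thus sufficient but not necessary. They arise from identifying the coordinates on the two sides and from equating derivatives of $\nu$ in the normal direction, which do not enter $K_{ab}$.

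\subsection{There are no other matchings for dust}

Let a dust solution (\ref{dust}) be matched to a dust FLRW model with the same $\Lambda$, with 4--velocity $\tilde u$, density $\tilde\rho$, scale factor $a$ and curvature $\tilde k$. We assume that both densities are positive. The matching hypersurface $\Sigma$ is smooth, with normal covector $n_a$, and may have any causal character.

The junction conditions provide coordinates in which the metric is $C^1$ and piecewise smooth \cite{MS}. The jump of its second derivatives then has the form $[\partial_c\partial_dg_{ab}]=n_cn_dZ_{ab}$, so that
\begin{equation}
2[R_{abcd}]=n_bn_cZ_{ad}+n_an_dZ_{bc}-n_an_cZ_{bd}-n_bn_dZ_{ac}.
\end{equation}
Contracting this expression we obtain
\begin{equation}\label{jump}
[R_{abcd}]V^aV'^b=0\quad\mbox{for $V,V'$ tangent to $\Sigma$},\qquad [G_{ab}]n^b=0 .
\end{equation}
The second relation reads $\rho\,(u\cdot n)\,u=\tilde\rho\,(\tilde u\cdot n)\,\tilde u$. We restrict attention to the open part of $\Sigma$ where $(\alpha,\beta)\ne(0,0)$ and proceed in three steps.

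\emph{The hypersurface is comoving.} Suppose that $u\cdot n\neq0$ on an open piece of $\Sigma$. There $u=\tilde u$ and $\rho=\tilde\rho$, so the Ricci tensor is continuous. As FLRW is conformally flat, the jump of the Riemann tensor is the Weyl tensor of the Szekeres side. By (\ref{jump}) this tensor annihilates the bivectors tangent to $\Sigma$. But by (\ref{Weyl}) it is invertible on bivectors unless $\rho=\rho_b$. Hence $F=0$.

The tensors $\nabla u$ and $\nabla\tilde u$ agree in directions tangent to $\Sigma$, because the connection is continuous. They also agree in the transverse direction $u$, because both flows are geodesic. Thus the shear of $u$, which is proportional to $\dot F/X$, vanishes. From $F=\dot F=0$ we get $\alpha=\beta=0$, a contradiction. Therefore $u$ and $\tilde u$ are both tangent to $\Sigma$.

\emph{The velocities agree.} Complete $u$ to an orthonormal basis $u,e_1,e_2$ of $T\Sigma$. By (\ref{jump}), $R(u,e_2,e_1,e_2)$ is continuous. It vanishes on the Szekeres side, and on the FLRW side it equals $\frac12\kappa\tilde\rho\,(\tilde u\cdot u)(\tilde u\cdot e_1)$. Hence $\tilde u\cdot e_1=0$, and likewise $\tilde u\cdot e_2=0$, so $\tilde u=u$.

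\emph{The normal is $\nu$.} By (\ref{jump}), the tidal operator $V\mapsto R(V,u)u$ takes the same values on $e_1$ and $e_2$ from both sides. In FLRW it is a multiple of the identity on $u^\perp$. Hence $e_1,e_2$ lie in a single eigenspace of (\ref{Weyl}), and where $F\ne0$ they must be tangent to the leaf. Now $\Sigma$ is ruled by dust lines, and by (\ref{Feq}) the zeros of $F$ on each of them are isolated. By continuity $T\Sigma=\nu^\perp$ throughout, so $w$ is locally constant on $\Sigma$.

It follows that $\Sigma$ is totally geodesic, and so is part of a comoving plane on the FLRW side. Since $u=\tilde u$, the two cosmic times agree on $\Sigma$ up to a constant. Comparing the induced metrics shows that $a/S$ is constant and that $\tilde k/a^2=k/S^2$. We have proved:

\begin{theorem}\label{th:unique}
Let a Szekeres-II dust region be matched to a dust FLRW region with the same $\Lambda$, both of positive density, across a hypersurface $\Sigma$ of any causal character. Near every point of $\Sigma$ with $(\alpha,\beta)\ne(0,0)$, the hypersurface is $w={\rm const}$ on one side and a comoving plane on the other, and the FLRW model is the background (\ref{Fried}).
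\end{theorem}

Consequently, near a point where $dw$ does not vanish on $T\Sigma$, the modes vanish on an interval of $w$ and the Szekeres side is itself FLRW.

\section{Global arrangement of the pancakes}\label{sec:global}

\subsection{Insertion along disjoint planes}

Let $\{\Pi_m\}$ be a locally finite family of pairwise disjoint planes in $\mathbb{M}^3_k$. Cut the Robertson--Walker spacetime with scale factor $S$ along each of them. Into the $m$th cut insert the slab $0\le w\le1$ of a metric (\ref{metric}), with any function $X_m>0$ and with the leaves identified with $\Pi_m$. Theorem \ref{th:match} applies at both faces.

The map that collapses each slab back onto its plane is proper and does not increase $\hat h_t$--lengths. Since $\mathbb{M}^3_k$ is complete, so are the new slices. Hence:

\begin{theorem}\label{th:insert}
Szekeres-II slabs with arbitrary sources can be inserted along any locally finite family of disjoint planes of a flat, closed or open Robertson--Walker spacetime. The result has complete slices and no surface layers.
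\end{theorem}

The construction descends to the quotient by any discrete group that acts freely and isometrically on $\mathbb{M}^3_k$ and preserves the planes and the functions $X_m$. An element that exchanges the sides of a plane acts on its slab with $w\mapsto1-w$.

\subsection{Dust pancakes have no edges}

We now turn to the converse for dust. Fix a background (\ref{Fried}) and an open interval $I'\subset I$.

A \emph{block} is a spacetime $I'\times B$ with smooth metric $-dt^2+S^2\hat h_t$, where $B$ is a connected 3--manifold, possibly with boundary. We require each point of $B$ to have a neighbourhood (a \emph{chart}) over which the metric is a dust solution (\ref{metric}), (\ref{dust}) with $X>0$ and $A>0$. The boundary, if present, is given by $w={\rm const}$. FLRW regions are included as the case $\alpha=\beta=0$.

A \emph{pancake universe} is a connected spacetime $I'\times N$ with complete slices and no boundary, obtained by gluing a locally finite family of blocks along boundary components by isometries of $\gamma$. The choice of interfaces and of a common background is the one dictated by theorem \ref{th:unique}. We assume nothing about how the charts of a block fit together. In particular, the inhomogeneity is allowed to fade out smoothly in any direction.

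By (\ref{dust}),
\begin{equation}\label{deltas}
\frac{\rho_b}{\rho}=\frac XA=1+\delta_+D+\delta_-H,\qquad \delta_+=\frac\alpha A,\qquad\delta_-=\frac\beta A .
\end{equation}
The amplitudes $\delta_\pm$ are determined by the density, so they are smooth scalars on $B$, independent of the chart. Let $W\subset B$ be the open set where $(\delta_+,\delta_-)\ne(0,0)$.

On $W$ the shear singles out the direction of $\nu$, and hence the leaves. We normalize $w$ there by $\alpha^2+\beta^2=1$. Then
\begin{equation}\label{Ascalar}
A=(\delta_+^2+\delta_-^2)^{-1/2}
\end{equation}
is a scalar on $W$, and so are $\alpha$, $\beta$ and $X$. Since $X\,dw$ is a unit covector of $\hat h_t$, the changes of chart in $W$ consist of $w\mapsto\pm w+{\rm const}$ and an isometry of $\gamma$. We also note that
\begin{equation}
\hat h_0=A^2dw^2+\gamma
\end{equation}
is a well defined metric on all of $B$, equal to $\hat h_t$ outside $W$.

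Consider a geodesic of a leaf of $W$, with arclength $s$. By (\ref{Hess}),
\begin{equation}\label{Aode}
A''=\alpha-kA=(\delta_+-k)A ,
\end{equation}
with $\alpha$ constant, so $A$ stays bounded on bounded intervals of $s$. A geodesic of finite length has an endpoint in $B$, by completeness. By (\ref{Ascalar}), $\delta_+^2+\delta_-^2$ cannot vanish there. The endpoint thus lies in $W$ and the geodesic continues. Hence \emph{every leaf of $W$ is complete}.

Positivity of $A$ on a complete leaf restricts the growing mode. For $k=0$, equation (\ref{Aode}) gives $A''=\alpha$, so $\alpha\ge0$. For $k=-1$ it gives $A+\alpha=c_1e^s+c_2e^{-s}$. This is bounded below only if $c_1,c_2\ge0$, so $A+\alpha\ge0$. For $k=1$ it gives $A(s)+A(s+\pi)=2\alpha$, so $A<2\alpha$. Thus, on $W$,
\begin{equation}\label{signs}
\delta_+>\frac12\quad(k=1),\qquad \delta_+\ge0\quad(k=0),\qquad\delta_+\ge-1\quad(k=-1).
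\end{equation}

\subsection{Shape of the sections}

Let $\tilde W$ be the universal cover of a component of $W$. The following argument is a simple case of the decomposition of totally geodesic foliations \cite{BH}. The form of the changes of chart allows us to continue the local coordinates to a local diffeomorphism $(w,P):\tilde W\to\mathbb{R}\times\mathbb{M}^2_k$. On each leaf, $P$ is a local isometry from a complete surface to a simply connected one, and hence an isometry.

The 1--manifold $J=P^{-1}(x_0)$ therefore meets each leaf exactly once. Send $(p,x)\in J\times\mathbb{M}^2_k$ to the point of the leaf through $p$ at which $P=x$. This map is bijective. It is continuous because the geodesics of the leaves depend continuously on their initial data, and it is the identity in the local coordinates $(w,P)$. It is thus a diffeomorphism. So $J$ is connected, and since $dw\neq0$ on it, $J$ is an interval with coordinate $w$.

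Next, let $C$ be a component of the interior of $B\setminus W$. It has constant curvature $k$. In a chart, $W$ is a union of surfaces $w={\rm const}$, so $C$ is a union of layers between such surfaces. The metric completion of $C$ is therefore a complete manifold with totally geodesic boundary. If this boundary is not empty, the double is a complete manifold of constant curvature, and is covered by $\mathbb{M}^3_k$. The boundary lifts to a locally finite family of disjoint planes. We have proved:

\begin{theorem}\label{th:structure}
In every block of a pancake universe, each component of the inhomogeneous set $W$ is covered by a complete slab $J\times\mathbb{M}^2_k$ with the metric (\ref{metric}), (\ref{dust}), and satisfies (\ref{signs}). Each FLRW region is covered by a region of $\mathbb{M}^3_k$ bounded by a locally finite family of disjoint planes.
\end{theorem}

Two great spheres always meet, and disjoint Euclidean planes are parallel. The covering region thus has at most one wall for $k=1$ and at most two for $k=0$. For $k=-1$ there is no limit, as the following examples show.

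\section{Examples of pancakes on curved backgrounds}\label{sec:examples}

\subsection{Smooth non-parallel pancakes in an open universe}\label{sec:smooth}

Take $k=-1$, a point of $\mathbb{M}^3_{-1}$, and any finite number of geodesic rays leaving it in distinct directions. Let $\Pi_m$ be the plane orthogonal to the $m$th ray at a large distance. These planes and their circles at infinity are pairwise disjoint. Using the $m$th ray as axis, the hyperbolic metric reads
\begin{equation}
\cosh^2r\,dw^2+\gamma,\qquad\gamma=dr^2+\sinh^2r\,d\theta^2,
\end{equation}
with $\Pi_m$ at $w=0$. As $\epsilon\to0$, the layer $|w|\le\epsilon$ shrinks to $\Pi_m$ uniformly in the ball model, so the layers are disjoint for small $\epsilon$.

Choose smooth functions $b_m(w)>-1$ with support in $(-\epsilon,\epsilon)$, and in the $m$th layer put
\begin{equation}\label{ex1}
X=\cosh r+b_m(w)\,U(t),\qquad\frac{\rho}{\rho_b}=\frac{\cosh r+b_m}{\cosh r+b_mU}.
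\end{equation}
This is (\ref{dust}) with $A=\cosh r+b_m$, $\alpha=-b_m$ and $\beta=0$. Since $0<U<1$, the ratio $X/\cosh r$ lies between positive constants.

We obtain a $C^\infty$ dust solution on $(0,\infty)\times\mathbb{R}^3$, with complete slices, which is exactly FLRW outside the layers. An observer at the chosen point faces one pancake in each of the prescribed directions. It is overdense where $b_m>0$ and underdense where $b_m<0$, and its contrast decays as $e^{-r}$ away from the axis. For $\Lambda=0$ the solution is elementary:
\begin{equation}\label{Uexpl}
\fl S=\mu(\cosh\eta-1),\qquad t=\mu(\sinh\eta-\eta),\qquad U=\frac{3\,[\eta\coth(\eta/2)-2]}{\cosh\eta-1}.
\end{equation}

\subsection{Pancakes in a closed hyperbolic manifold}\label{sec:dodeca}

For $k=-1$, the choice $A=b(w)>0$, $\beta=0$ gives $\alpha=-b$ and
\begin{equation}\label{ex2}
ds^2=-dt^2+S^2\left[b^2U^2dw^2+\gamma\right],\qquad\rho=\frac{\rho_b}{U}.
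\end{equation}
This is a Bianchi III dust solution. It is invariant under all the isometries of the leaves, and for constant $b$ also under $w\mapsto1-w$. It can therefore be inserted along any family of disjoint embedded closed totally geodesic surfaces in a closed hyperbolic manifold.

A standard construction provides such manifolds. Let $\Gamma$ be generated by the reflections in the twelve faces of the regular right--angled dodecahedron of $\mathbb{M}^3_{-1}$. Define $\phi:\Gamma\to\mathbb{Z}_2^{12}$ by sending the generators to the basis vectors. The stabilizer of a point is conjugate to a group generated by at most three commuting generators, on which $\phi$ is injective. So $\ker\phi$ acts freely, with compact quotient.

Two mirrors of $\Gamma$ that meet contain adjacent faces of some tile, and their reflections have different images under $\phi$. The mirrors with a given image thus form an invariant, locally finite family of disjoint planes, along which we insert (\ref{ex2}). In the universal cover, each FLRW region then has infinitely many walls.

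\subsection{Closed backgrounds and sources with energy flux}\label{sec:other}

For $k=1$ we can separate two hemispheres by a dust slab with $X=b(w)U+A_1$. Here $A_1$ is any function (\ref{Aform}) with $\alpha[A_1]=0$ and $|A_1|<b$. The spherically symmetric case $A_1=0$ is contained in \cite{MH}.

Sources with energy flux and no anisotropic pressure \cite{Goode,NS1,NS2} also have curved versions. For $k=\pm1$ and any $S(t)$, the right--hand side of (\ref{Gij}) vanishes for
\begin{equation}
X=F(t,w)+A_1+A_2\int\frac{dt}{S^3},\qquad\ddot F+3H\dot F=\frac{kF}{S^2},
\end{equation}
where $A_1,A_2$ have the form (\ref{Aform}) and $\alpha[A_1]=\alpha[A_2]=0$. By (\ref{Gti}) the flux is $\kappa q_i=A_{2,i}/(S^3X)$. Theorem \ref{th:insert} applies on any time interval in which $X>0$.

\section{Pancakes as exact perturbations}\label{sec:pert}

Equation (\ref{deltas}) expresses an arbitrary pancake universe as an exact perturbation of its background. We now assume that there is no decaying mode, so that $\delta_-=0$ everywhere. Then $\hat h_t$ is obtained from $\hat h_0$ by stretching the direction $\nu$ by the factor $1+\delta_+D(t)$.

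By (\ref{signs}) and (\ref{Udef}), this factor is at least $1$ for $k\ge0$ and at least $U>0$ for $k=-1$. It never vanishes, so (\ref{dust}) extends the solution from $I'$ to all of $I$. The ratio of its values at two times $t,t_0$ is monotonic in $\delta_+$. It therefore lies between the smallest and the largest of $1$, $D(t)/D(t_0)$ and $U(t)/U(t_0)$, so all the slices are complete.

For $k\le0$ the spacetime also expands in every direction. This is clear along the leaves, and along $\nu$ when $\delta_+\ge0$. When $k=-1$ and $-1\le\delta_+<0$, the scale factor along $\nu$ is
\begin{equation}
S(1+\delta_+D)=(1+\delta_+)S+|\delta_+|\,SU .
\end{equation}
By (\ref{Feq}) we have $\ddot U+3H\dot U=-U/S^2$, and with (\ref{Fried}) this gives
\begin{equation}
\partial_t\left[S\,\partial_t(SU)\right]=\left(\frac\mu S+\frac{2\Lambda}{3}S^2\right)U>0 .
\end{equation}
The bracket tends to zero as $t\to0$. Hence $SU$ is increasing, and so is the spatial metric $h_t=S^2\hat h_t$.

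Consider a future directed causal geodesic with affine parameter $\lambda$ and spatial velocity $v$. Its equation is well posed across the interfaces, where the connection is Lipschitz in Gaussian coordinates, and $dt/d\lambda$ is continuous there. Since
\begin{equation}
\frac{d^2t}{d\lambda^2}=-\frac12\,\dot h_t(v,v)\le0,
\end{equation}
both $t$ and $dt/d\lambda$ are bounded on a bounded future interval of $\lambda$. The speed measured with the initial spatial metric is at most $dt/d\lambda$, because $h_t$ increases. As that metric is complete, the geodesic and its tangent remain in a compact set, and the geodesic can be continued. We conclude:

\begin{theorem}\label{th:evol}
A pancake universe without decaying modes extends to the whole expanding epoch, with complete slices and no shell crossings. Its density satisfies
\begin{equation}\label{bound}
0<\rho\le\rho_b\quad(k=0,1),\qquad 0<\rho\le\frac{\rho_b}{1-D}\quad(k=-1).
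\end{equation}
For $k\le0$ it is future causally geodesically complete.
\end{theorem}

The upper bounds are attained by the FLRW regions and by (\ref{ex2}), respectively. Without decaying modes, \emph{overdense pancakes exist if and only if the background is open}. The flat case agrees with the role played by the sign of the growing mode in \cite{MB}. For $k=-1$ and $\Lambda=0$, equation (\ref{Uexpl}) gives $1/U\approx t/(3\mu\ln t)$ at late times. The contrast of (\ref{ex2}) thus grows without bound, although the pancake never collapses.

\section{Spatially closed pancake universes}\label{sec:closed}

Let $N$ be compact, and suppose that it contains both an inhomogeneous region and an FLRW region. Decaying modes are allowed again. There are finitely many blocks, and each is compact.

\subsection{The growing mode is rigid}

Let $k\le0$, so that $\delta_+-k\ge0$ on $W$ by (\ref{signs}). We show that equality holds. By compactness, $\delta_+-k\le L^2$ on $B$ for some constant $L>0$. Along a geodesic of a leaf, (\ref{Aode}) implies that $z=A'/A$ obeys $z'\le L^2-z^2$. If $|z|>L$ at some point, then $z$ diverges at a finite value of $s$, forwards or backwards. This is impossible on a complete leaf, so
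\begin{equation}\label{grad}
|\hat\nabla A|\le LA .
\end{equation}

Take a smooth function $\chi\ge0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $R>0$ define
\begin{equation}
\xi=\chi(A/R)\,\frac{\hat\nabla A}{A}.
\end{equation}
By (\ref{Ascalar}) this vector field has compact support in $W$. It is tangent to the leaves, and hence to $\partial B$. Its divergence in the metric $\hat h_0$ is
\begin{equation}
\fl {\rm div}\,\xi=\frac1A\,\hat\nabla^i\!\left[\chi(A/R)\,\hat\nabla_iA\right]=2\chi(A/R)\,(\delta_+-k)+\frac AR\,\chi'(A/R)\,\frac{|\hat\nabla A|^2}{A^2}.
\end{equation}
Integrating over $B$ and using (\ref{grad}), we find
\begin{equation}
0\le\int_{\{A\le R\}}(\delta_+-k)\,dV\le L^2\max|\chi'|\;{\rm vol}\{R\le A\le2R\}.
\end{equation}
The right--hand side tends to zero as $R\to\infty$, since $B$ has finite volume. Hence $\delta_+=k$ on $W$. By (\ref{Aode}), $A$ is then affine along every geodesic of a leaf. Being positive, it is constant on the leaves. Thus
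\begin{equation}\label{rigid}
\delta_+=k,\qquad A=b(w)>0,\qquad X=b(w)U+\beta(w)H\qquad\mbox{on $W$}.
\end{equation}

\subsection{Flat background}

For $k=0$, equation (\ref{rigid}) says that $\delta_+=0$ everywhere, so $\hat h_0$ is flat in every block. The interfaces are totally geodesic, so $(N,\hat h_0)$ is a closed flat manifold. The leaves of the sets $W$ lift to planes of $\mathbb{R}^3$ that do not cross, and which are therefore parallel. As $\delta_-$ is constant on each of them, the covering spacetime is
\begin{equation}\label{flat}
ds^2=-dt^2+S^2\left[(1+\delta_-(w)H)^2dw^2+dx^2+dy^2\right].
\end{equation}

\subsection{Curved backgrounds}

On $W$ we have $\delta_+>\frac12$ if $k=1$ and $\delta_+=-1$ if $k=-1$, whereas $\delta_+=0$ outside $W$. By continuity, each block is either entirely FLRW or entirely inhomogeneous. Both kinds occur and $N$ is connected, so every block has a boundary.

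By theorem \ref{th:structure}, an inhomogeneous block is a quotient of $J\times\mathbb{M}^2_k$ by a group that acts isometrically on each factor. The interval $J$ contains an endpoint. If it contained only one, the group would fix $J$ pointwise and the block would not be compact. So $J$ is a compact interval, on which the group acts trivially or by the reflection. The block is thus an interval bundle over a closed surface: a product with two boundary components, or a twisted bundle with one.

Adjacent inhomogeneous blocks form a finite chain, which must reach an FLRW block. The whole chain is again an interval bundle, and we count it as one pancake.

For $k=1$, an FLRW block is covered by a hemisphere. Every isometry of a hemisphere fixes its centre, so the block is a hemisphere. The adjacent pancake has a boundary sphere. It is either $S^2\times[0,1]$, followed by a second hemisphere, or the twisted bundle over $\mathbb{R}P^2$. Accordingly $N$ is $S^3$ or $\mathbb{R}P^3$.

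For $k=-1$, collapse the intervals of every pancake to points. This glues the totally geodesic boundaries of the FLRW blocks by isometries, using a free involution when the bundle is twisted. The result is a closed hyperbolic manifold homeomorphic to $N$. The pancakes become disjoint embedded closed totally geodesic surfaces in it. We have proved:

\begin{theorem}\label{th:closed}
A spatially closed pancake universe that contains both inhomogeneous and FLRW regions is of one of the following types.
\begin{enumerate}
\item For $k=1$, the slices are $S^3$ or $\mathbb{R}P^3$ and there is exactly one pancake.
\item For $k=0$, the slices are flat, there is no growing mode, and the universal cover has the plane symmetric metric (\ref{flat}).
\item For $k=-1$, the universe is obtained from a closed hyperbolic manifold by inserting slabs (\ref{rigid}) along finitely many disjoint embedded closed totally geodesic surfaces. The functions $b$ and $\beta$ are piecewise smooth.
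\end{enumerate}
For $k=\pm1$ the amplitude $\delta_+$ is necessarily discontinuous at the walls of the FLRW regions.
\end{theorem}

All three types occur, by (\ref{flat}) with periodic $\delta_-$ and by sections \ref{sec:dodeca} and \ref{sec:other}. Moreover, every closed hyperbolic manifold with such a family of surfaces occurs. Together with theorem \ref{th:evol} this gives a criterion on the topology. A closed 3--manifold carries an overdense pancake without decaying mode, embedded in FLRW, if and only if it is hyperbolic and contains an embedded closed totally geodesic surface.

\section{Discussion and conclusions}\label{sec:disc}

We have extended the pancake models of \cite{NS1} to every spatial curvature, and removed their boundary conditions, for arbitrary sources (theorems \ref{th:match} and \ref{th:insert}). For dust we have shown that the resulting description is exhaustive. The interfaces must be comoving planes of the background (theorem \ref{th:unique}), the pancakes must be complete slabs (theorem \ref{th:structure}), and the closed models are those of theorem \ref{th:closed}. The open background is the richest case. It is the only one that allows non-parallel pancakes, and the only one in which a pure growing mode produces overdensities (theorem \ref{th:evol}).

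The bound (\ref{bound}) also limits the realism of these models. While matter dominates, $D\approx\frac25\Omega_k/\Omega_m$, so overdense Szekeres-II pancakes have a small contrast in a nearly flat universe. Underdense ones can be arbitrarily deep, as (\ref{ex1}) shows when $b_m$ approaches $-1$.

The converse statements concern class II dust of positive density. They do not cover walls built from class I solutions, or other sources, for which we have proved existence only and have imposed no energy condition. We have not studied stability. It would be interesting to know whether hyperbolic class I layers, such as those matched to vacuum in \cite{MNT}, can smooth out the density jumps of the closed hyperbolic models. Theorem \ref{th:structure} shows that an exact dust model of crossing pancakes, if one exists, lies outside class II.

\appendix
\section{Curvature of the metric}

Write (\ref{metric}) as $q+Y^2dw^2$, with $Y=SX$ and $q=-dt^2+S^2\gamma$. Let $a,b,c,d$ be directions tangent to $w={\rm const}$, and let $\nabla$ be the connection of $q$. Since $K_{ab}=0$, the Gauss, Codazzi and Riccati equations give
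\begin{equation}\label{GCR}
R_{abcd}=R^{(q)}_{abcd},\qquad R_{abc\nu}=0,\qquad R_{a\nu b\nu}=-\frac{\nabla_a\nabla_bY}{Y}.
\end{equation}
Contracting, we obtain $G_{a\nu}=0$ and
\begin{equation}
G(\nu,\nu)=-\frac12R^{(q)},\qquad G_{ab}=G^{(q)}_{ab}-\frac{\nabla_a\nabla_bY-q_{ab}\nabla^c\nabla_cY}{Y}.
\end{equation}
For the $2+1$ dimensional Robertson--Walker metric $q$ we have
\begin{eqnarray}
\fl G^{(q)}_{tt}=H^2+\frac k{S^2},\qquad G^{(q)}_{ti}=0,\qquad G^{(q)}_{ij}=-\frac{\ddot S}{S}\,q_{ij},\qquad \frac{R^{(q)}}2=\frac{2\ddot S}{S}+H^2+\frac k{S^2},\\
\fl \nabla_t\nabla_tY=\ddot Y,\qquad\nabla_t\nabla_iY=S\dot X_{,i},\qquad\nabla_i\nabla_jY=S\,\hat\nabla_i\hat\nabla_jX-H\dot Y q_{ij}.
\end{eqnarray}
Substitution yields (\ref{Gnn})--(\ref{Gij}).

For dust $\dot X_{,i}=0$, so (\ref{GCR}) shows that all the components $R(u,e,e',e'')$ vanish. The tidal operator has eigenvalue $-\ddot S/S$ on the leaves and $-\ddot Y/Y$ along $\nu$. By (\ref{dust}) and (\ref{Feq}), their difference is
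\begin{equation}
\frac{\ddot S}{S}-\frac{\ddot Y}{Y}=-\frac{\ddot F+2H\dot F}{X}=-\frac{3\mu F}{S^3X}=\frac\kappa2(\rho-\rho_b).
\end{equation}
The electric Weyl tensor is the trace--free part of the tidal operator, which gives (\ref{Weyl}).

\end{document}
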